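# Complexity of controlled bad sequences over finite sets of nested data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give matching lower and upper bounds for controlled bad sequences over every well-quasi order built from finite orders and $\mathbb N$ by sums, products, words, multisets and finite sets under the majoring ordering. If such an order has maximal order type $\omega\cdot\gamma+m$ with $\gamma\ge\omega$, then its finite sets lie exactly at level $\gamma$ of the fast-growing hierarchy.

This cost is unavoidable for a classical verification problem. Trace equivalence between a lossy channel system and a finite automaton is $\mathbf F_{\omega^{\omega^\omega}}$-complete, whereas reachability is $\mathbf F_{\omega^\omega}$-complete.

The minoring ordering behaves differently. Over words on $k\ge2$ letters its level is $\omega^{\omega^{2^k+k-3}}$, against $\omega^{\omega^{k-1}}$ for majoring. Over a well-quasi-ordered hereditary class of finite graphs it can have infinite bad sequences. Such a class therefore need not be better-quasi-ordered, which answers a question of Pouzet.

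## 1 Introduction

A sequence $x_0,x_1,\dots$ in a quasi-order is *bad* if $x_i\not\le x_j$ whenever $i<j$. The order is a *well-quasi order* (wqo) if all its bad sequences are finite. Many verification algorithms terminate because the objects they generate form a bad sequence. These objects grow at a controlled rate, so a bound on the length of controlled bad sequences also bounds the running time. Such *length function theorems* are known for vectors [12], words [24], words of vectors [13] and multisets [8, 20].

An algorithm that maintains a finite set of configurations needs an ordering on finite sets. The two standard choices are the *majoring* and the *minoring* ordering, and Balasubramanian [6] bounded both for sets of vectors. Two questions remain. What happens when the configurations are words, multisets, or sets themselves? And is the cost of passing to sets inherent in the problems being solved? For hypersequent calculi, where the bounds of [6] were applied, that cost turned out to be avoidable [7].

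**Our contributions:** Say that an order has *level* $\gamma$ if its controlled bad sequences reach the fast-growing class $\mathscr F_\gamma$ and go no further (Definition 2.2).

- We determine the level of the majoring ordering over all nested data types (Theorems 7.2 and 7.3). The same theorems give the level of the types themselves, so they cover vectors, words, multisets and sets together.
- We prove that trace inclusion of a finite automaton in a lossy channel system, trace equivalence of the two, and trace universality are $\mathbf F_{\omega^{\omega^\omega}}$-complete (Theorem 8.1). Here the cost of passing to sets is inherent.
- We determine the level of the minoring ordering over words (Theorem 7.4). Its top exponent is exponential in the size of the alphabet.
- We show that the minoring ordering fails to be a wqo over a hereditary class of graphs that is itself a wqo (Theorem 5.3).

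**Related work:** For sets of vectors in $\mathbb N^d$, the first majoring bound is due to Abriola, Figueira and Senno [3]. In [6] the majoring ordering is placed at level $\omega^{d-1}$, and the minoring ordering between $\omega^{d-1}$ and $\omega^{d-1}\cdot2^d$.

The maximal order types of sums, products, words and multisets are classical [11, 21, 25]. Finite sets are harder. Abriola et al. [4] show that their maximal order type is not a function of that of the underlying order, and compute it for a family generated by large indecomposable ordinals. Section 3 shows that this obstacle disappears, up to a finite factor, when every element has finitely many predecessors.

Rado's order [19] shows that minoring need not preserve wqos, although it does preserve better-quasi orders (see [15]). Pouzet has asked whether every wqo hereditary class of finite structures in a finite signature is a better-quasi order (see the survey [18]). We know of no earlier answer. The class we use was introduced by Lozin, Razgon and Zamaraev [17] for a question about clique-width. Order types related to those of Section 5.1 are studied in [5, 10].

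**Our techniques:** The upper bounds adapt the residual calculus of Schmitz and Schnoebelen [24]. The majoring lower bound starts from an encoding of ordinals that [6] credits to Abriola, Schmitz and Schnoebelen. That encoding spends a coordinate on numbering the elements of a set. We instead choose each element so that it avoids the earlier ones, which needs no coordinates.

For lossy channels, the algorithm is the subset construction used for Petri nets in [16]. The hardness proof combines the forward and backward ordinal computations of Chambart and Schnoebelen [9] with the method of accepting all faulty computation histories, used for one-counter nets in [14]. Each run checks only one word of a long list. Together the runs check an ordinal one exponential larger than any that the channels can hold.

*Outline of the paper:* Section 2 fixes notation. Sections 3 and 4 treat majoring, and Sections 5 and 6 treat minoring. Section 7 derives the levels, and Section 8 deals with lossy channel systems.

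## 2 Preliminaries

A *normed wqo* (nwqo) is a wqo $A$ with a map $|\cdot|:A\to\mathbb N$ such that each set $A_{\le n}=\{x:|x|\le n\}$ is finite. A sequence is *$(g,n)$-controlled* if $|x_i|\le g^i(n)$ for all $i$. We write $L_{A,g}(n)$ for the maximal length of a $(g,n)$-controlled bad sequence. The *residual* $A/x$ is the sub-nwqo $\{y:x\not\le y\}$.

We abbreviate "primitive recursive" to PR. Control functions and bounding functions are always taken strictly increasing, and hence inflationary.

### 2.1 Constructions and reflections

We write $\Gamma_k$ for an antichain of $k$ elements of norm $0$, and give $\mathbb N$ the identity norm. The disjoint sum $A\sqcup B$ and the product $A\times B$ have their usual orders, and a pair has the larger of its two norms. We also use:

- $A^*$, the finite words over $A$, ordered by subword embedding, where a letter may be mapped to a larger letter;
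- $\mathbb M(A)$, the finite multisets, where $m\le m'$ if some injection maps each member of $m$ to a member of $m'$ above it;
- $\mathbb P(A)$, the finite sets with the *majoring* ordering, where $X\le Y$ if every $x\in X$ is below some $y\in Y$;
- $\mathbb P_{\min}(A)$, the finite sets with the *minoring* ordering, where $X\le Y$ if every $y\in Y$ is above some $x\in X$. Equivalently, $A\setminus{\uparrow}X\subseteq A\setminus{\uparrow}Y$.

The norm of a word, multiset or set is the maximum of its size and the norms of its members. A *data type* is an nwqo built from finite nwqos and $\mathbb N$ using $\sqcup$, $\times$, $(\cdot)^*$, $\mathbb M$ and $\mathbb P$.

A *reflection* is a map $r:A\to B$ such that $r(x)\le r(y)$ implies $x\le y$. We write $A\hookrightarrow B$ if there is one with $|r(x)|\le|x|$. We write $A\hookrightarrow_{pr}B$ if there is one with $|r(x)|\le p(|x|)$ for a PR function $p$. Reflections preserve badness, so in that case
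$$L_{A,g}(n)\le L_{B,p\circ g}(p(n)).\tag{1}$$
Both relations are transitive and are preserved by the five constructions that form data types.

### 2.2 Ordinals and fast-growing functions

All ordinals are below $\varepsilon_0$. Their natural sum and product are written $\oplus$ and $\otimes$. If $\alpha=\sum_i\omega^{\beta_i}c_i$ with strictly decreasing exponents, its norm is $N\alpha=\max_i\{c_i,N\beta_i\}$, and $N0=0$. We identify $\alpha$ with the nwqo of smaller ordinals. For fixed $\alpha$, the size of $\alpha_{\le n}$ has an elementary bound in $n$. So does the number of terms, counted with repetition, in the Cantor normal form of any member of $\alpha_{\le n}$.

We use the functions $F_0(x)=x+1$, $F_{\gamma+1}(x)=F_\gamma^{x+1}(x)$ and $F_\lambda(x)=F_{\lambda(x)}(x)$. The fundamental sequences are the standard ones, with $\omega(x)=x+1$. The associated function classes $\mathscr F_\gamma$ are closed under composition, and $\mathscr F_{<\omega}$ is the class of PR functions. The class $\mathbf F_\gamma$ consists of the problems decidable in time $F_\gamma(p(n))$ for some $p\in\mathscr F_{<\gamma}$. Completeness refers to reductions in $\mathscr F_{<\gamma}$.

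The following facts come from [22, Theorem 3.3], which identifies $L_{\alpha,h}$ with a Cichoń function, and from [23, Sections 2 and 4].

**Theorem 2.1.** Let $\gamma\ge\omega$.

(a) If $n\ge N\gamma$, there is a sequence $\omega^\gamma>\xi_0>\xi_1>\cdots$ of length $F_\gamma(n)-n$ with $N\xi_i\le n+i$.

(b) Let $h$ be PR. For every $c\in\mathbb N$, some function in $\mathscr F_\gamma$ bounds $L_{\omega^\gamma\cdot c,h}$. Moreover $L_{\omega^\gamma,h}\le F_\gamma\circ p$ for some $p\in\mathscr F_{<\gamma}$.

(c) No function in $\mathscr F_{<\gamma}$ bounds $F_\gamma$.

**Definition 2.2.** An nwqo $A$ has *level* $\gamma\ge\omega$ if two conditions hold. For every PR $g$, some function in $\mathscr F_\gamma$ bounds $L_{A,g}$. For some PR $g$, no function in $\mathscr F_{<\gamma}$ bounds it.

### 2.3 A linear order on words

For $\alpha\ge1$, let $-1+\alpha$ be $\alpha-1$ if $\alpha$ is finite, and $\alpha$ otherwise. Put
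$$\theta(\alpha)=\omega^{\omega^{-1+\alpha}}.$$
Then $\theta(1)=\omega$ and $\theta(\alpha+1)=\theta(\alpha)^\omega$, and $\theta$ is continuous.

To compare distinct words $u,v\in\alpha^*$, let $t$ be the largest letter occurring in either. Split them at its occurrences:
$$u=u_0\,t\,u_1\cdots t\,u_r,\qquad v=v_0\,t\,v_1\cdots t\,v_s.$$
Put $u\prec v$ if $r<s$, or if $r=s$ and $u_i\prec v_i$ at the first index where the segments differ. Splitting at a letter larger than $t$ would give the same result.

**Lemma 2.3.** The relation $\preceq$ is a well-order that contains the embedding order. There is a strictly increasing map $w:\theta(\alpha)\to(\alpha^*,\prec)$ such that $|w(\xi)|$ has a PR bound in $N\xi$. If $\alpha=k$ is finite, $w(\xi)$ has length less than $(N\xi+1)^k$.

*Proof.* Linearity follows by induction on the number of letters involved. If $u$ embeds in $v$, then $r\le s$, and when $r=s$ each $u_i$ embeds in $v_i$. So $u\preceq v$ by induction. A linear order containing a wqo is a well-order.

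Let $w(n)=0^n$ for finite $n$. If $\theta(\beta)\le\xi<\theta(\beta+1)$, let $\xi_r,\dots,\xi_0$ be the digits of $\xi$ in base $\theta(\beta)$, with $\xi_r\ne0$. Put
$$w(\xi)=w(\xi_r)\,\beta\,w(\xi_{r-1})\cdots\beta\,w(\xi_0).$$
The words $w(\xi_i)$ use only letters below $\beta$, so $w$ is strictly increasing by induction.

We have $r\le N\xi$, $N\xi_i\le N\xi$ and $N\beta\le N\xi+1$. If $d$ is the number of letters of norm at most $N\xi+1$, induction shows that $w(\xi)$ has length less than $(N\xi+1)^d$. ∎

## 3 Lower bound for the majoring ordering

**Definition 3.1.** An nwqo $A$ is *finitary* if there is a PR function $p$ such that $A_{\le n}$ has at most $p(n)$ elements, and $x\le y$ implies $|x|\le p(|y|)$.

Finite nwqos and $\mathbb N$ are finitary, and the five constructions preserve this property. For example, if $X\le Y$ in $\mathbb P(A)$, then the members of $X$ have norm at most $p(|Y|)$, so there are at most $p(p(|Y|))$ of them. Hence all data types are finitary.

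**Lemma 3.2.** If $A$ is finitary and $\omega\cdot\gamma\hookrightarrow_{pr}A$, then $\omega^\gamma\hookrightarrow_{pr}\mathbb P(A)$.

*Proof.* Let $\rho:\omega\cdot\gamma\to A$ be the given reflection. It is injective. We define a map $\mathcal R$, show that it is a reflection, and bound its norm.

*First step.* Let $\xi=\omega^{\beta_1}+\dots+\omega^{\beta_m}$ with $\gamma>\beta_1\ge\dots\ge\beta_m$. For $i=1,\dots,m$ in turn, put
$$x_i=\rho(\omega\cdot\beta_i+n_i),$$
where $n_i\in\mathbb N$ is least such that $x_i$ is below none of $x_1,\dots,x_{i-1}$. Such an $n_i$ exists because only finitely many elements lie below these. Let $\mathcal R(\xi)=\{x_1,\dots,x_m\}$.

*Second step.* Suppose $\xi>\xi'$, and use primes for the data of $\xi'$. Let $i$ be the first position where the two normal forms differ. Then $\beta_i$ exists, and $\beta'_j<\beta_i$ for every $j\ge i$ for which $\beta'_j$ exists.

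For $j<i$ we have $x'_j=x_j$, so $x_i\not\le x'_j$ by the choice of $n_i$. For $j\ge i$ we have $\omega\cdot\beta'_j+n'_j<\omega\cdot\beta_i$, so $x_i\not\le x'_j$ because $\rho$ is a reflection. Thus $\mathcal R(\xi)\not\le\mathcal R(\xi')$.

*Third step.* If $M$ bounds $N\xi$ and the norms of $x_1,\dots,x_{i-1}$, then $n_i\le p(p(M))$. So $|x_i|\le q(M)$ for a fixed PR function $q$. It follows that $|\mathcal R(\xi)|\le\max(m,q^m(N\xi))$, which has a PR bound in $N\xi$. ∎

The first two steps use only that each element has finitely many predecessors. For any such wqo of maximal order type $\omega\cdot\gamma+m$, they show that $\mathbb P(A)$ has maximal order type at least $\omega^\gamma$. This matches the general upper bound $\omega^\gamma\cdot2^m$ of [4] up to the finite factor.

To apply Lemma 3.2 to data types, we need normed versions of the classical linearizations of the other constructions.

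**Lemma 3.3.** For all $\alpha,\beta\ge1$,
$$\alpha\oplus\beta\hookrightarrow_{pr}\alpha\sqcup\beta,\quad \alpha\otimes\beta\hookrightarrow_{pr}\alpha\times\beta,\quad \omega^\alpha\hookrightarrow_{pr}\mathbb M(\alpha),\quad \theta(\alpha)\hookrightarrow_{pr}\alpha^*.$$

*Proof.* Write $\alpha=\sum_i\omega^{\gamma_i}$ and $\beta=\sum_j\omega^{\delta_j}$ with non-increasing exponents.

The ordinal $\alpha\oplus\beta$ is a concatenation of intervals, one for each term. The intervals coming from $\alpha$ form a copy of $\alpha$, and likewise for $\beta$. Send each point to its position in its copy.

For products, first take $\xi<\omega^{\gamma\oplus\delta}$. Applying the preceding map to its exponents splits its terms into a pair $(\xi_1,\xi_2)\in\omega^\gamma\times\omega^\delta$. If $\xi>\xi'$, consider the largest exponent at which their coefficients differ. On the side $e$ containing that exponent we have $\xi_e>\xi'_e$. So this map is a reflection.

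In general, $\alpha\times\beta$ is a union of rectangles $\omega^{\gamma_i}\times\omega^{\delta_j}$. List them by non-increasing $\gamma_i\oplus\delta_j$, breaking ties lexicographically. This list respects the product order on the indices. Concatenating the reflections for the rectangles therefore gives a reflection from $\alpha\otimes\beta$.

For multisets, send an ordinal to the multiset of its exponents. This is a reflection because $\oplus$ is monotone. For words, use Lemma 2.3. In each case the norm of the image has a PR bound. ∎

## 4 Upper bound for the majoring ordering

We describe residuals by finite sums of simpler orders. An ordinal ensures that the descriptions get simpler, and an integer records their size.

**Definition 4.1.** A *ranking* consists of a PR function $p$ and a family of nwqos called *pieces*. Each piece has an ordinal *rank* $\gamma$ and an integer *weight* $s\ge\max(1,N\gamma)$. For every piece $P$ of weight $s$ and every $x\in P$, we require $P/x\hookrightarrow B$, where $B$ is a finite sum of pieces of smaller rank and of total weight at most $p(s+|x|)$.

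For a finite sum $B$ of pieces with ranks $\gamma_i$, put $o(B)=\bigoplus_i\omega^{\gamma_i}$. An nwqo $A$ is *$\alpha$-bounded* if, in some ranking, $A\hookrightarrow B$ for a sum with $o(B)=\alpha$.

Let $B$ be a sum of total weight $s$, so that $No(B)\le s$. Given $x\in B$, we may replace the summand containing $x$ by the description of its residual. This gives a sum $B'$ with
$$B/x\hookrightarrow B',\qquad o(B')<o(B),\qquad \operatorname{weight}(B')\le s+p(s+|x|).\tag{2}$$

**Lemma 4.2.** For every ranking and every PR $g$ there is a PR $h$ with the following property. For every finite sum $B$ of pieces and every $n\ge\operatorname{weight}(B)$,
$$L_{B,g}(n)\le L_{o(B),h}(h(n)).$$

*Proof.* Let $h(y)=g(y)+y+p(2y)$, and take a $(g,n)$-controlled bad sequence in $B_0=B$. Apply (2) to its first element. The remaining elements are mapped to a bad sequence in a sum $B_1$, and their norms do not increase.

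Continuing in this way gives sums $B_i$ of weight at most $h^i(n)$. Hence $o(B_1)>o(B_2)>\cdots$ is an $(h,h(n))$-controlled bad sequence in $o(B)$ of the original length. ∎

**Lemma 4.3.** Let $A$ be $\alpha$-bounded and $A'$ be $\alpha'$-bounded. Write $\alpha=\omega\cdot\gamma+m$ with $m$ finite. Then each order in the following table is bounded by the ordinal below it, where $\alpha\ge1$ in the case of $A^*$.

| $A\sqcup A'$ | $A\times A'$ | $A^*$ | $\mathbb M(A)$ | $\mathbb P(A)$ |
|---|---|---|---|---|
| $\alpha\oplus\alpha'$ | $\alpha\otimes\alpha'$ | $\theta(\alpha)$ | $\omega^\alpha$ | $\omega^\gamma\cdot2^m$ |

*Proof.* The union of two rankings is a ranking, so we may assume that one ranking serves for $A$ and $A'$. We enlarge it, check the result, and read off the table.

*First step.* Define *factors* as follows:

- each old piece, with its rank;
- $B^*$ for each nonempty finite sum $B$ of old pieces, with rank $\omega^{-1+o(B)}$;
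- $\mathbb M(P)$ for each old piece $P$ of rank $\delta$, with rank $\omega^\delta$;
- $\mathbb P(P)$ for each old piece $P$ of rank $\delta\ge1$, with rank $\omega^{-1+\delta}$.

A factor keeps the weight of the piece or sum from which it is made. The new pieces are the finite products of factors. The rank of a product is the natural sum of the ranks, and its weight is one plus the sum of the weights. The empty product is $\Gamma_1$, with rank $0$.

We will use
$$\mathbb M(P\sqcup Q)\hookrightarrow\mathbb M(P)\times\mathbb M(Q),\qquad \mathbb P(P\sqcup Q)\hookrightarrow\mathbb P(P)\times\mathbb P(Q).\tag{3}$$
If $P$ has rank $0$, its residuals are empty, so all its elements are equivalent. In that case
$$\mathbb P(P)\hookrightarrow\Gamma_1\sqcup\Gamma_1.\tag{4}$$
Words, multisets and sets over the empty sum form $\Gamma_1$.

*Second step.* We have $(P\times Q)/(x,y)\hookrightarrow((P/x)\times Q)\sqcup(P\times(Q/y))$, and products distribute over sums. It therefore suffices to reflect each residual of a factor into a sum of new pieces of smaller rank. For old pieces this is given. For the other factors we use
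$$
\begin{aligned}
B^*/x_1\cdots x_n&\hookrightarrow\bigsqcup_{j<n}(B/x_1)^*\times B\times\cdots\times B\times(B/x_{j+1})^*,\\
\mathbb M(P)/\mu&\hookrightarrow\bigsqcup_{x\in\mu}\ \bigsqcup_{j<\operatorname{card}\mu}P^j\times\mathbb M(P/x),\\
\mathbb P(P)/X&\hookrightarrow\bigsqcup_{x\in X}\mathbb P(P/x).
\end{aligned}
$$
For the first line, cut a word at the positions used by the greedy embedding of the longest possible prefix of $x_1\cdots x_n$. For the second, if $\mu\not\le\mu'$, then some $x\in\mu$ has fewer than $\operatorname{card}\mu$ members of $\mu'$ above it. We list those members separately. For the third, if $X\not\le Y$, then $Y\subseteq P/x$ for some $x\in X$.

Now replace each $B/x_i$ and $P/x$ by its description, apply (3) and (4), and distribute. Every factor that appears has smaller rank than the factor we started from:

- For the factors made from $B/x_i$ or $P/x$, this follows from (2) and Definition 4.1.
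- In the first line, a summand of $B$ has rank $\delta<\omega^{-1+o(B)}$. Indeed, either $\delta=0$, or $o(B)\ge\omega^\delta>\delta$ is infinite.
- In the second line, $P$ has rank $\delta<\omega^\delta$.

The starting rank is a power of $\omega$, so natural sums of smaller ranks stay below it.

Suppose the starting factor has weight $s$ and the residual is taken at an element of norm $y$. Distribution costs at most an exponential, so the resulting weight has an elementary bound in $s+y+p(s+y)$. The new pieces thus form a ranking.

*Third step.* Apply each construction to the sums describing $A$ and $A'$, using distributivity, (3) and (4). The first four entries of the table follow directly. For $\mathbb P(A)$, let $\delta_i$ be the ranks in the sum describing $A$. The $m$ pieces of rank $0$ produce $2^m$ summands, each of rank $\bigoplus_{\delta_i\ge1}\omega^{-1+\delta_i}=\gamma$. ∎

In Section 8 the alphabet is part of the input, so we also need a uniform bound.

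**Corollary 4.4.** For every PR $g$ there is a PR $h$ such that, for all $k\ge2$ and $n\ge k+2$,
$$L_{\mathbb P(\Gamma_k^*),g}(n)\le L_{\omega^{\theta(k)},h}(h(n)).$$

*Proof.* Start with the ranking whose only piece is $\Gamma_1$, of rank $0$ and weight $1$, and enlarge it twice as above. The result does not depend on $k$. It contains $\mathbb P(\Gamma_k^*)$ as a piece of rank $\theta(k)$ and weight $k+2$. Apply Lemma 4.2. ∎

## 5 Lower bounds for the minoring ordering

### 5.1 Words

Fix $\Sigma=\Gamma_k$ with $k\ge2$. We describe downward-closed languages by products, as in [2]. An *atom* is either a *letter atom* $\{\varepsilon,a\}$, written $a$, or a *star* $C^*$ with $\emptyset\ne C\subsetneq\Sigma$. The set $\Delta$ of atoms has
$$K=2^k+k-2$$
elements. A word over $\Delta$ denotes the product of its atoms, which is a downward-closed and directed language.

Number the atoms $0,\dots,K-1$, with the letter atoms first and the stars in order of non-decreasing $|C|$. This defines $\prec$ on $\Delta^*$. For each star $C^*$ choose a letter $a_C\notin C$. For $u\in\Delta^*$, let $\pi(u)$ be obtained by replacing each $C^*$ by $a_C\,C^*a_C$. We call the two added atoms *shields*.

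**Lemma 5.1.** If $\pi(u)\subseteq\pi(v)$ as languages, then $u\preceq v$.

*Proof.* Call a map between the positions of two products a *matching* if it is non-decreasing, sends each atom to an atom containing it, and sends at most one position to each letter atom.

Inclusion yields a matching. To see this, let $z_C$ list the letters of $C$ twice. Form a word of $\pi(u)$ by taking each letter atom once and replacing each $C^*$ by $z_C^n$, where $n$ exceeds the number of atoms of $\pi(v)$. Factor this word according to $\pi(v)$. For each star, some copy of $z_C$ lies within a single factor, whose atom must then be a star containing $C^*$. Send the star there, and send each letter atom to the factor containing its letter.

We now show that a matching implies $u\preceq v$, by induction on the largest atom $t$ of $u$ and $v$. If there are no stars, $u$ is a subword of $v$, and Lemma 2.3 applies.

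Otherwise $t=C^*$. No other atom of $\pi(v)$ contains $t$, so occurrences of $t$ are sent to occurrences of $t$. Two of them cannot have the same image, since the shield between them is not contained in $t$. If $v$ has more occurrences of $t$ than $u$, then $u\prec v$.

If the numbers are equal, the $i$th occurrence is sent to the $i$th occurrence. Its right shield is sent to the corresponding right shield or beyond. All later positions are therefore sent strictly beyond that shield. The symmetric statement holds on the left. So for the segments $u_i,v_i$ between occurrences of $t$, the matching restricts to one from $\pi(u_i)$ to $\pi(v_i)$. By induction $u_i\preceq v_i$ for every $i$, and hence $u\preceq v$. ∎

**Lemma 5.2.** $\omega^{\theta(K)}\hookrightarrow_{pr}\mathbb P_{\min}(\Sigma^*)$.

*Proof.* Let $t$ be the last atom of $\Delta$, and let the word $z$ list all letters of $\Sigma$. For $u\in\Delta^*$ of length $n$, let $I(u)$ be the language $\pi(u\,t\,z^n)$.

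Let $J$ be $\Delta^*$, normed by length, with $u\le v$ if $I(u)\subseteq I(v)$. This order contains the subword order on the antichain $\Delta$, so it is a wqo.

It is also finitary. If $u\le v$ and $u$ has length $n$, then $z^n\in I(v)$. No atom contains $z$, so $I(v)$ has at least $n$ atoms. The number of its atoms is linear in the length of $v$.

If $u\succ v$, then $u\,t\,z^n\succ v\,t\,z^{n'}$ for all $n,n'$. Lemma 5.1 thus shows that $u\le v$ in $J$ implies $u\preceq v$. By Lemma 2.3, $\theta(K)\hookrightarrow_{pr}J$. Since $\omega\cdot\theta(K)=\theta(K)$, Lemma 3.2 gives $\omega^{\theta(K)}\hookrightarrow_{pr}\mathbb P(J)$.

Finally, send $X\in\mathbb P(J)$ to the set of minimal words outside $\bigcup_{u\in X}I(u)$. A minoring comparison between two images is an inclusion between the two unions. A directed set contained in a finite union of downward-closed sets is contained in one of them. So this map is a reflection.

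The complement of the union has a deterministic automaton whose size has a PR bound in $|X|$. A minimal accepted word repeats no state, so the norm of the image also has a PR bound. ∎

### 5.2 Graphs

Order finite graphs by induced subgraph embedding, and let the norm be the number of vertices. A class of graphs is *hereditary* if it is downward closed.

Let $\nu(x)$ be the exponent of $2$ in $x$. Let $G$ be the graph on the positive integers in which distinct $x,y$ are adjacent if $|x-y|=1$ or $\nu(x)=\nu(y)$. Let $\mathcal D$ be the class of its finite induced subgraphs, up to isomorphism [17].

**Theorem 5.3.** The hereditary class $\mathcal D$ is a wqo, but $\mathbb P_{\min}(\mathcal D)$ has an infinite bad sequence controlled by $g(x)=2x$. Moreover, $\mathcal D$ has infinitely many pairwise incomparable hereditary subclasses. In particular, it is not a better-quasi order.

*Proof. First step.* That $\mathcal D$ is a wqo is proved in [17]. We include a short argument. Suppose $G[X_0],G[X_1],\dots$ is an infinite bad sequence, and choose $r$ with $X_0\subseteq[1,2^{r-1})$. Every interval of length $2^r$ contains a translate of $X_0$ by a multiple of $2^{r-1}$, and this translation preserves $\nu$. So in each later $X_i$, the maximal intervals, which we call *runs*, have length less than $2^r$.

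The *type* of such a run is its length together with its first element modulo $2^r$. A run contains at most one multiple of $2^r$. Count by type the runs containing none. For each $j\ge r$, also count by type the runs containing a multiple $x$ of $2^r$ with $\nu(x)=j$, and collect the nonzero count vectors in a multiset. This assigns to $X_i$ an element of $\mathbb N^T\times\mathbb M(\mathbb N^T)$, where $T$ is the number of types.

This order is a wqo, so the elements assigned to some $X_i$ and some later $X_{i'}$ form an increasing pair. We obtain an injection from the runs of $X_i$ to those of $X_{i'}$. It preserves types, and it preserves both equality and inequality of the values $j$. Translating each run onto its image embeds $G[X_i]$ in $G[X_{i'}]$, a contradiction.

*Second step.* For $i,j\ge2$, let $U_i=\{x:2^i<x<3\cdot2^i\}$, and let $C_{i,j}$ consist of the first $j$ odd multiples of $2^i$. Put $G_{i,j}=G[U_i\cup C_{i,j}]$. The set $C_{i,j}$ is a clique. The only edges from it to $U_i$ join its first two vertices to the two endpoints of $U_i$. We claim:
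$$\text{if } j\ge2^{l+1}+2 \text{ and } G_{i,j}\text{ embeds in }G_{l,j'},\text{ then } i=l.\tag{5}$$

Let $f$ be an embedding. Since $j>|U_l|+2$, the clique $f(C_{i,j})$ contains a vertex of $C_{l,j'}$ other than the first two. All neighbours of that vertex lie in $C_{l,j'}$, so $f(C_{i,j})\subseteq C_{l,j'}$. No vertex of $U_i$ is adjacent to all of $C_{i,j}$, so $f(U_i)\subseteq U_l$. The endpoints of $U_i$ have neighbours in the clique, so they are sent to the endpoints of $U_l$.

The endpoints are odd, and any other vertex of $U_i$ or $U_l$ is odd exactly when it is adjacent to both endpoints. Thus $f$ preserves parity on $U_i$. In either interval, the edges between vertices of opposite parity form a single path from one endpoint to the other, through every vertex. The map $f$ sends the first path into the second and preserves its ends. The two paths therefore have equal length, which proves (5).

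*Third step.* For $l\ge3$, put
$$Y_l=\{G_{i,\,2^{l+1}+2}:2\le i<l\}.$$
If $l<m$, then by (5) the graph $G_{l,\,2^{m+1}+2}\in Y_m$ is above no member of $Y_l$. So $Y_3,Y_4,\dots$ is bad for the minoring ordering, and $|Y_l|\le2^{l+2}$.

By (5), the hereditary closures of the families $\{G_{i,j}:j\ge2\}$ are pairwise incomparable. In a better-quasi order, the downward-closed sets form a wqo under inclusion, so $\mathcal D$ is not one. ∎

## 6 Upper bound for the minoring ordering

We keep the notation of Section 5.1.

**Lemma 6.1.** $\mathbb P_{\min}(\Sigma^*)\hookrightarrow_{pr}\mathbb P(\Gamma_K^*)\sqcup\Gamma_1$.

*Proof.* Send the empty set to $\Gamma_1$. For $X\ne\emptyset$, consider the automaton that remembers the longest prefix of each $x\in X$ embedded in the input so far. It recognizes $\Sigma^*\setminus{\uparrow}X$ and has at most $(|X|+1)^{|X|}$ states. Its only cycles are self-loops.

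Its language is therefore a union, over accepting paths without loops, of languages $C_0^*a_1C_1^*\cdots a_nC_n^*$. Because the union is downward closed, we may replace each $a_i$ by its letter atom. We omit the empty $C_i$. No $C_i$ equals $\Sigma$, since $X\ne\emptyset$.

This gives a finite set $\mathcal R(X)$ of words over $\Delta$, which we now regard as the antichain $\Gamma_K$. Its norm has a PR bound in $|X|$. Every atom contains $\varepsilon$, so a subword of a product denotes a sublanguage. Hence $\mathcal R(X)\le\mathcal R(Y)$ implies $\Sigma^*\setminus{\uparrow}X\subseteq\Sigma^*\setminus{\uparrow}Y$. ∎

## 7 Complexity classification

**Proposition 7.1.** Let $\gamma\ge\omega$. Suppose $\omega^\gamma\hookrightarrow_{pr}A\hookrightarrow_{pr}A'$, where $A'$ is $\alpha$-bounded for some $\alpha<\omega^{\gamma+1}$. Then $A$ has level $\gamma$.

*Proof.* The upper bound follows from (1), Lemma 4.2 and Theorem 2.1(b). By (1) and Theorem 2.1(a), there are PR functions $g,p$ with $F_\gamma(n)\le n+L_{A,g}(p(n))$ for all large $n$. Theorem 2.1(c) gives the lower bound. ∎

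### Majoring ordering

Call $A$ *$\alpha$-tame* if it is finitary, $\alpha$-bounded, and $\alpha\hookrightarrow_{pr}A$. The ordinal $\alpha$ is then the maximal order type of $A$.

**Theorem 7.2.** Let $A$ be $\alpha$-tame, with $\alpha=\omega\cdot\gamma+m$ and $m$ finite.

(a) If $\omega^\delta\le\alpha<\omega^{\delta+1}$ and $\delta\ge\omega$, then $A$ has level $\delta$.

(b) If $\gamma\ge\omega$, then $\mathbb P(A)$ has level $\gamma$.

(c) Sums, products, words and multisets preserve tameness, with the ordinals of Lemma 4.3. If $m=0$, then $\mathbb P(A)$ is $\omega^\gamma$-tame.

*Proof.* Lemmas 3.2 and 3.3 supply the reflections from ordinals, and Lemma 4.3 supplies the bounds. This proves (c), and Proposition 7.1 gives (a) and (b). ∎

**Theorem 7.3.** Every data type is tame.

*Proof.* A finite nwqo with $m$ equivalence classes is $m$-tame. The order $\mathbb N$ is $\omega$-tame, since $\mathbb N/n\hookrightarrow\Gamma_n$.

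Write $A\approx A'$ if $A\hookrightarrow A'$ and $A'\hookrightarrow_{pr}A$. The constructions preserve this relation. When $A$ is finitary, it transfers tameness from $A'$ to $A$. We show by induction that each data type satisfies $A\approx T\sqcup F$, where $F$ is finite and $T$ is either empty or tame with a limit ordinal.

For sums this is immediate. For products, distribute, and note that the natural product of a limit with a nonzero ordinal is a limit. Words and multisets over a nonempty tame order have limit ordinals, and over the empty order they form $\Gamma_1$. Finally,
$$\mathbb P(T\sqcup F)\approx\mathbb P(T)\times\mathbb P(F).$$
The right side is finite if $T$ is empty. Otherwise it is tame with a limit ordinal, by Theorem 7.2(c). ∎

The proof computes the ordinal from the expression for the type. The table gives some instances, for $d,k\ge2$. Its first column is the majoring theorem of [6].

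| Order | $\mathbb P(\mathbb N^d)$ | $\mathbb P(\Gamma_k^*)$ | $\mathbb P(\mathbb P(\mathbb N^d))$ | $\mathbb P(\mathbb M(\mathbb N^d))$ | $\mathbb P((\mathbb N^d)^*)$ |
|---|---|---|---|---|---|
| Level | $\omega^{d-1}$ | $\omega^{\omega^{k-1}}$ | $\omega^{\omega^{d-1}}$ | $\omega^{\omega^d}$ | $\omega^{\omega^{\omega^d}}$ |

### Minoring ordering

**Theorem 7.4.** For $k\ge2$, the order $\mathbb P_{\min}(\Gamma_k^*)$ has level $\omega^{\omega^{2^k+k-3}}$.

*Proof.* This ordinal is $\theta(K)$. By Lemma 4.3, the target of the reflection in Lemma 6.1 is $(\omega^{\theta(K)}+1)$-bounded. Apply Lemma 5.2 and Proposition 7.1. ∎

## 8 Applications

A *lossy channel system* (LCS) [1] has finitely many control states, one of them initial, and finitely many FIFO channels, initially empty. Each rule carries a visible action and either sends a message, receives a message, or leaves the channels alone. There are no silent rules. Messages may be lost at any time. We write $T(S)$ for the set of finite action sequences of $S$. Reachability for these systems is $\mathbf F_{\omega^\omega}$-complete [9].

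Put $\Omega=\omega^{\omega^\omega}$.

**Theorem 8.1.** Given an LCS $S$ and a finite automaton $\mathcal A$, each of the following problems is $\mathbf F_\Omega$-complete:

- Is $L(\mathcal A)\subseteq T(S)$?
- Is $L(\mathcal A)=T(S)$?
- Is every action sequence in $T(S)$?

Three channels suffice for hardness.

The third problem is a special case of each of the first two. We prove the upper bound for the first two and the lower bound for the third.

### Upper bound

Make $\mathcal A$ deterministic and complete. The inclusion $T(S)\subseteq L(\mathcal A)$ reduces to reachability in the product of $S$ and $\mathcal A$. It remains to decide the converse inclusion.

Take a shortest word in $L(\mathcal A)\setminus T(S)$. If $S$ has $e$ channels, write a configuration as a word $q\,u_1\#\cdots\#u_e$. Let $X_i$ consist of the configurations reachable on the first $i$ actions, together with a one-letter word for the current state of $\mathcal A$. We use disjoint letters for the two kinds of states, the messages and $\#$, say $k$ letters in all.

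Suppose $X_i\le X_j$ in $\mathbb P(\Gamma_k^*)$ with $i<j$. Then the two states of $\mathcal A$ agree, and each configuration in $X_i$ is obtained from one in $X_j$ by losing messages. The suffix after position $j$ cannot be executed from $X_j$, so it cannot be executed from $X_i$ either. Deleting actions $i+1,\dots,j$ gives a shorter counterexample.

Thus $X_0,X_1,\dots$ is bad. Also $|X_i|\le(k+1)^{e+i}$, so the sequence is controlled by $g(y)=y^2+1$ from $n=(k+2)^{e+1}$. Since $\theta(k)<\Omega$, Corollary 4.4 bounds its length by $L_{\omega^\Omega,h}(h(n))$ for a fixed PR function $h$. By Theorem 2.1(b), trying all words up to this length is an $\mathbf F_\Omega$ procedure.

### Lower bound

Fix a deterministic Turing machine deciding a problem in $\mathbf F_\Omega$. Given an input, compute in $\mathscr F_{<\Omega}$ a number $x$ such that $F_\Omega(x)$ tape cells suffice for the input and the computation. Put $k=x+2$.

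We construct, in time elementary in $x$ and the input length, an LCS that misses some action sequence exactly when the machine accepts.

*First step: lists and their potential.* A *list* is a sequence $c=(w_1,\dots,w_m)$ of words over $\{0,\dots,k\}$ with $w_1\succeq\dots\succeq w_m$. Order lists lexicographically, with a proper prefix counting as smaller. This is a well-order. Let $|c|$ be the maximum of $m$ and the lengths of the $w_i$.

Let $\Phi(c,n)$ be the largest $t\ge n$ for which there are lists
$$c=c_n>c_{n+1}>\dots>c_t\qquad\text{with }|c_i|\le i\text{ for }n<i\le t.$$
It exists by König's lemma. The function $\Phi$ is non-decreasing in $c$. Shifting the indices shows that it is strictly increasing in $n$. On the empty list its value is $n$.

Let $E(y)=(y+1)^{(y+1)^k}$. Let $c_\circ$ be the list consisting of the one-letter word $k$, and put $n_\circ=2E(k)$ and $\Phi_\circ=\Phi(c_\circ,n_\circ)$.

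**Lemma 8.2.** $\Phi_\circ\ge F_\Omega(x)$.

*Proof.* By Theorem 2.1(a), there is a sequence $\omega^{\theta(k)}>\xi_0>\xi_1>\cdots$ of length $F_{\theta(k)}(k)-k$ with $N\xi_i\le k+i$.

For $\xi=\omega^{\beta_1}+\dots+\omega^{\beta_m}$ in normal form, let $\langle\xi\rangle$ be the list whose $j$th entry is the word $w(\beta_j)$ of Lemma 2.3 followed by the letter $k-1$. This map is strictly increasing. Each entry is $\prec$-above every word $0^j$ and $\prec$-below the word $k$.

Suppose $N\xi\le y$, where $y\ge k$. There are at most $(y+1)^{(y+1)^{k-1}}$ possible exponents, and each occurs at most $y$ times. Each entry has length at most $(y+1)^k$. Hence $|\langle\xi\rangle|\le E(y)$.

In stage $i$, append to $\langle\xi_i\rangle$ each of the $2^{E(k+i)}$ lists of distinct words from $\{0^j:j<E(k+i)\}$, taking them in decreasing order. The stages together form a strictly decreasing sequence below $c_\circ$.

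The lists of stage $i$ have norm at most $2E(k+i)$. For stage $0$ this is $n_\circ$. For a later stage it is at most the length of the preceding stage, because for $y\ge k\ge2$ we have
$$\log_2(2E(y+1))\le(y+1)^{k+3}\le E(y).$$
So the sequence meets the norm condition in the definition of $\Phi_\circ$. Therefore
$$\Phi_\circ\ge F_{\theta(k)}(k)\ge F_{\theta(k)}(x)=F_\Omega(x).\qquad∎$$

*Second step: moves.* A *block* is a pair $(c,n)$ with $n\ge\max(1,|c|)$. Take blocks $(c,n)$ and $(c',n')$, with entries $w_1,\dots,w_m$ and $w'_1,\dots,w'_{m'}$.

There is a *forward move* from the first to the second if $m\ge1$, $n'\ge n+1$, and:

- **(F1)** for each $i<m$, the entry $w'_i$ exists and $w'_i\succeq w_i$;
- **(F2)** for each $u\prec w_m$ of length at most $n+1$, the entry $w'_{n+1}$ exists and $w'_{n+1}\succeq u$.

There is a *backward move* from the first to the second if $m'\ge1$, $n'\ge n-1$, and:

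- **(B)** $w'_i\succeq w_i$ for each $i\le\min(m,m')$, with strict inequality if $i=m'$.

**Lemma 8.3.** No move decreases $\Phi$. If $(c,n)$ is a block with $c$ nonempty, there is a list $c^-<c$ such that $(c,n)\to(c^-,n+1)$ is a forward move and its reverse is a backward move.

*Proof.* Consider a forward move, and a list $d<c$ with $|d|\le n+1$. If $d\le(w_1,\dots,w_{m-1})$, then $d\le c'$ by (F1). Otherwise $d$ consists of $w_1,\dots,w_{m-1}$ followed by entries $\prec w_m$. Then (F1) and (F2) show that $d$ is entrywise below $c'$, so again $d\le c'$. For an optimal choice of $d$,
$$\Phi(c,n)=\Phi(d,n+1)\le\Phi(c',n').$$

For a backward move, (B) gives $c<c'$. Since $|c|\le n$,
$$\Phi(c,n)\le\Phi(c',n-1)\le\Phi(c',n').$$

To obtain $c^-$, first delete $w_m$. If $w_m\ne\varepsilon$, let $u$ be the $\prec$-largest word below $w_m$ of length at most $n+1$, and append copies of $u$ until the list has $n+1$ entries. Conditions (F1), (F2) and (B) follow directly. ∎

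*Third step: histories.* Encode a block by the word
$$w_m\#\,w_{m-1}\#\cdots w_1\#\,a^n.$$
Encode a configuration of the Turing machine with one letter per cell, the scanned cell also carrying the state. Each letter of the next configuration is determined by the three nearest letters of the current one. A head that leaves the tape disappears.

A *history* is a word that encodes, with separating markers, a sequence
$$b_0,\dots,b_r,\quad z_0,\dots,z_s,\quad b'_0,\dots,b'_t$$
and satisfies the following conditions.

- **(H0)** The $b_i$ and $b'_i$ have the syntax of block codes, and $b_0=b'_t=(c_\circ,n_\circ)$. The lists of $b_r$ and $b'_0$ are empty, and the others are not. The word $z_0$ is the initial configuration padded with blanks, and $z_s$ is accepting.
- **(H1)** Each block code is sorted and satisfies its norm bound.
- **(H2)** Consecutive $b_i$ form forward moves, and consecutive $b'_i$ form backward moves.
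- **(H3)** The counter of $b_r$, the lengths of $z_0,\dots,z_s$, and the counter of $b'_0$ form a non-decreasing sequence.
- **(H4)** Each $z_{i+1}$ is the successor of $z_i$.

Give each $z_i$ its length as potential. Under (H0)–(H3), the potential never decreases, and it begins and ends at $\Phi_\circ$. So every $z_i$ has length exactly $\Phi_\circ$. If (H4) holds too, the machine accepts.

Conversely, suppose the machine accepts. Iterate $(c,n)\mapsto(c^-,n+1)$ from $(c_\circ,n_\circ)$ until the list is empty. By Lemma 8.3, the counter is then $\Phi_\circ$. By Lemma 8.2, the accepting computation fits in $\Phi_\circ$ cells. Write it down, and then retrace the blocks in reverse. Hence a history exists if and only if the machine accepts.

*Fourth step: accepting all other words.* A *monitor* is an LCS with accepting states, whose rules may for now perform a bounded number of channel operations. In our monitors each channel is written once and then read once. The words that can be read from it are exactly the subwords of the word written.

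Two tests are available.

**Counting.** A monitor can send one token for each of $i$ input letters and later receive one for each of $j$ input letters. This can succeed exactly when $j\le i$. Constants can be added on either side.

**Comparing.** Suppose $u$ has been sent, and $v$ is presented one letter at a time. For $v=v_0\,\ell\,v_1\cdots\ell\,v_p$, where the $v_j$ use only letters below $\ell$, define
$$W_\ell(v)=\{\ell^{p+1}\}\cup\{v_0\,\ell\cdots v_{j-1}\,\ell\ y\ \ell^{p-j}:0\le j\le p,\ y\in W_{\ell-1}(v_j)\},$$
with $W_{-1}(\varepsilon)=\emptyset$. By induction, every member of $W_\ell(v)$ is $\succ v$, and every $u\succ v$ over $\{0,\dots,\ell\}$ has a subword in $W_\ell(v)$. With Lemma 2.3, it follows that $v\prec u$ exactly when $u$ has a subword in $W_k(v)$.

A nondeterministic finite automaton reading $v$ can produce exactly the words of $W_\ell(v)$, with bounded output per letter. Either it outputs all occurrences of $\ell$ and one more. Or it copies up to a guessed segment, runs the automaton for $\ell-1$ on that segment, and afterwards outputs only the occurrences of $\ell$. The monitor receives this output from the channel, so it can succeed exactly when $v\prec u$. Allowing $v$ itself as an output gives a test for $v\preceq u$.

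For each of (H0)–(H4) we give a monitor with the following property: among words satisfying the earlier conditions, it accepts exactly those violating this one.

- Condition (H0) is regular. Condition (H3), the norm bounds in (H1), and the inequalities between counters in (H2) are handled by counting.
- A code is unsorted exactly when some entry is $\prec$ the one written just before it. This is one comparison.
- For (F1), choose an entry $w_i$ with $i<m$. Send it on channel 1, and send $i$ tokens on channel 2, one for each remaining $\#$. In the next block, either check that $m'<i$, or choose $w'_j$ and check that $w'_j\prec w_i$ and $j\le i$. Since the next list is sorted, this can succeed exactly when $w'_i$ is missing or $w'_i\prec w_i$.
- For (F2), send $w_m$ on channel 3. While reading $a^n$ and the following marker, guess a word $u$, at most one letter per input letter. Check that $u\prec w_m$, send $u$ on channel 1, and send $n+1$ tokens on channel 2. Continue as for (F1).
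- For (B), store any entry $w_i$ and its index as above. In the next block choose $j\le i$, and check that $w'_j\prec w_i$, or that $j=m'$ and $w'_j\preceq w_i$. Since $w_i\preceq w_j$, success implies that (B) fails at $j$. Conversely, a failure at $j$ is found by taking $i=j$.
- For (H4), choose a position in $z_i$ and remember the three nearest letters. Store the numbers of positions to its left and to its right on two channels. Choose a position in $z_{i+1}$ with at most as many on each side. The lengths are equal by the earlier conditions, so it is the same position. Accept if its letter is wrong.

No monitor accepts a history. Every other word is accepted by the monitor for the first condition it violates. The union of the monitors therefore accepts all words exactly when the machine rejects.

Finally we turn this union into an LCS. Let $D\ge1$ bound the number of operations in a rule. Replace each input letter by $D$ copies, so that one operation per rule suffices, and also accept all words not of this form. Introduce a new action $\dashv$ leading from each accepting state to a state that allows all actions forever. Add a component that allows all actions other than $\dashv$, and a new initial state that inherits the initial rules of all components.

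The resulting LCS has three channels. Every action sequence is one of its traces exactly when the machine rejects. Since $\mathbf F_\Omega$ is closed under complement, Theorem 8.1 follows. ∎

## 9 Conclusion

Over nested data types, the level of the majoring ordering is determined by the maximal order type of the underlying order. For lossy channel systems the resulting bound is optimal: comparing traces with a finite automaton is one ordinal exponential harder than reachability.

For the minoring ordering we have determined the level over words, and shown that even a well-quasi-ordered hereditary class of graphs may admit no bound at all. We have not determined its level over every data type. That appears to require the order types of their ideal completions.

## References

[1] P. A. Abdulla, B. Jonsson. Verifying programs with unreliable channels. *Inf. Comput.* 127, 1996.

[2] P. A. Abdulla, A. Collomb-Annichini, A. Bouajjani, B. Jonsson. Using forward reachability analysis for verification of lossy channel systems. *Formal Methods Syst. Des.* 25, 2004.

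[3] S. Abriola, S. Figueira, G. Senno. Linearizing well quasi-orders and bounding the length of bad sequences. *Theor. Comput. Sci.* 603, 2015.

[4] S. Abriola, S. Halfon, A. Lopez, S. Schmitz, Ph. Schnoebelen, I. Vialard. Measuring well quasi-ordered finitary powersets. Preprint, 2023.

[5] H. Altman. Bounding finite-image sequences of length $\omega^k$. Preprint, 2024.

[6] A. R. Balasubramanian. Complexity of controlled bad sequences over finite sets of $\mathbb N^d$. *LICS* 2020.

[7] A. R. Balasubramanian, V. Greati, R. Ramanayake. Hypersequent calculi have Ackermannian complexity. arXiv:2602.19229, 2026.

[8] A. R. Balasubramanian, F. Schmidt. The complexity of nested reset counter systems. *LICS* 2026.

[9] P. Chambart, Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. *LICS* 2008.

[10] A. D. Chopra, F. Pakhomov. Well-quasi-orders on finite trees and transfinite sequences. arXiv:2602.09830, 2026.

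[11] D. H. J. de Jongh, R. Parikh. Well-partial orderings and hierarchies. *Indag. Math.* 39, 1977.

[12] D. Figueira, S. Figueira, S. Schmitz, Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's Lemma. *LICS* 2011.

[13] S. Haddad, S. Schmitz, Ph. Schnoebelen. The ordinal-recursive complexity of timed-arc Petri nets, data nets, and other enriched nets. *LICS* 2012.

[14] P. Hofman, P. Totzke. Trace inclusion for one-counter nets revisited. *Theor. Comput. Sci.* 735, 2018.

[15] P. Jančar. A note on well quasi-orderings for powersets. *Inf. Process. Lett.* 72, 1999.

[16] P. Jančar, J. Esparza, F. Moller. Petri nets and regular processes. *J. Comput. Syst. Sci.* 59, 1999.

[17] V. Lozin, I. Razgon, V. Zamaraev. Well-quasi-ordering versus clique-width. *J. Combin. Theory Ser. B* 130, 2018.

[18] M. Pouzet. Well-quasi-ordering and embeddability of relational structures. *Order* 41, 2024.

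[19] R. Rado. Partial well-ordering of sets of vectors. *Mathematika* 1, 1954.

[20] F. Rosa-Velardo. Ordinal recursive complexity of unordered data nets. *Inf. Comput.* 254, 2017.

[21] D. Schmidt. *Well-Partial Orderings and Their Maximal Order Types.* Habilitationsschrift, Heidelberg, 1979.

[22] S. Schmitz. Complexity bounds for ordinal-based termination. *RP* 2014.

[23] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8, 2016.

[24] S. Schmitz, Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's Lemma. *ICALP* 2011.

[25] A. Weiermann. A computation of the maximal order type of the term ordering on finite multisets. *CiE* 2009.
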